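\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{$O(N)$ Random Tensor Models by Counting Modulo Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Carrozza and Tanasa on tensor models with $O(N)^{\otimes 3}$ symmetry. The existence of the large $N$ expansion, for arbitrary interactions, follows from a dimension count over the field with two elements. In the quartic model, with both tetrahedral and pillow interactions, the case of equality in this count provides a labelling of the propagators by four symbols. The leading and next-to-leading order graphs are both read off from this one labelling. The resulting decomposition of the graphs is unique, and it yields the generating functions and the critical exponents $1/2$ and $3/2$.
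\end{abstract}

\noindent\emph{MSC classification:} 81T18; 05C30; 05C50.

\section{Introduction}

The large $N$ expansion of random tensors was first obtained for \emph{colored} models \cite{Gurau}, in which it is dominated by \emph{melonic} graphs \cite{BGRR}. It was then extended to $\mathrm{U}(N)$ invariant models \cite{uncolored} and to the \emph{multi-orientable} model \cite{DRT,RT}. Carrozza and Tanasa \cite{CT} introduced a class of real, three-index models which contains the Feynman graphs of all of these, and they established the following.
\begin{itemize}
\item[(i)] For arbitrary connected interactions, a vacuum graph scales as $N^{3-\omega}$, where the \emph{degree} $\omega$ is a non-negative integer or half-integer.
\item[(ii)] In the quartic model, the graphs of degree $0$ are the melonic graphs. The graphs of degree $1/2$, which form the next-to-leading order (NLO), are the three \emph{infinity graphs} with melonic insertions.
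\item[(iii)] These two orders have the same critical point, with susceptibility exponents $1/2$ and $3/2$.
\end{itemize}

The proof in \cite{CT} associates three surfaces, called \emph{jackets}, to each graph. Faces of lengths one, two and three are examined separately, the last by an orientability argument, and the NLO requires a second round of this analysis. Klebanov and Tarnopolsky \cite{KT} gave a concise proof along similar lines, for the leading order of the purely tetrahedral model and with tadpoles excluded. Bonzom \cite{Bonzom} obtained both orders of the tetrahedral model without surfaces. He flips pairs of propagators, and follows the faces through one or two flips in each of several cases. Higher orders are studied in \cite{FT,BNT,BNT2}.

\medskip

In this paper we prove (i)--(iii) in full, with neither surfaces nor a case analysis of short faces. The faces of each color span a subspace of the binary cycle space of the graph, and (i) is the formula for the dimension of a sum of two subspaces. For a tetrahedral graph of degree at most $1/2$, two of the three subspaces span the whole cycle space. We write a short face of the third color as $x+y$, with one term in each of these two subspaces, and label the propagators by the pair $(x,y)$. The four labels are then the four branches of a melon, unless the graph has a single vertex. This step, in Lemma \ref{lem:base}, treats both orders at once and is the main contribution of the paper.

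Several ingredients are borrowed. Our dimension count is an algebraic form of Euler's inequality for jackets, and the spanning of the cycle space by faces goes back to Mac Lane's planarity criterion \cite{MacLane}. Closed walks which go straight ahead in a plane four-valent graph were studied modulo two in \cite{Shank,RR}, and the use of $\Ftwo^2$ at four-valent vertices is familiar from Bouchet's isotropic systems \cite{Bouchet}. Finding a short face by averaging is standard \cite{BGRR,DRT}; the count of the faces of a single color which we use appears in \cite{FT} and in the NLO analysis of \cite{CT}. The additivity of the degree and our treatment of pillows are instances of known cutting operations \cite{FT,BNT,BNT2}. All the combinatorial facts we need are proved below. Beyond Wick's theorem, the only quoted result is a textbook theorem on square-root singularities, used for (iii).

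\medskip

Section \ref{sec:general} defines the models and proves (i). Section \ref{sec:quartic} turns to the quartic model and proves (ii). Section \ref{sec:critical} derives the generating functions and proves (iii).

\section{General model: existence of the large $N$ expansion}\label{sec:general}

Let $T_{i_1i_2i_3}$ be a real tensor whose indices run from $1$ to $N$. A \emph{bubble} is a connected graph in which every \emph{node} meets exactly one \emph{edge} of each of the colors $1,2,3$. It need not be bipartite. A bubble $b$ defines an $O(N)^{\otimes3}$ invariant $I_b(T)$: place a tensor at each node, and contract the $\ell$th indices along the edges of color $\ell$. Let $1+\delta_\ell^{(b)}$ be the number of cycles which remain in $b$ when the edges of color $\ell$ are deleted. The models of \cite{CT} are
\begin{equation}\label{eq:model}
Z_N=\int[\mathrm dT]\,e^{-N^{3/2}S_N(T)},\qquad
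S_N=\frac12\sum_{i_1,i_2,i_3}T_{i_1i_2i_3}^2+\sum_b t_b\,N^{-\rho(b)}I_b,\qquad
\rho(b)=\frac12\sum_{\ell=1}^3\delta_\ell^{(b)},
\end{equation}
where $b$ runs over bubbles with more than two nodes. We treat $Z_N$ as a formal power series in the couplings $t_b$, normalized to have constant term $1$.

By Wick's theorem, $\ln Z_N$ is a sum over \emph{vacuum graphs}. Such a graph $\cG$ consists of $V$ bubbles whose nodes are paired by $L$ propagators, called \emph{lines}. Vacuum graphs will always be connected. A \emph{face of color $\ell$} is a cycle which alternates lines and edges of color $\ell$. We write $F_\ell$ for the number of these faces, and $F=F_1+F_2+F_3$. A line contributes a factor $N^{-3/2}$, a bubble $N^{3/2-\rho(b)}$ and a face $N$. The amplitude of $\cG$ is therefore proportional to $N^{3-\omega(\cG)}$, with
\begin{equation}\label{eq:degree}
\omega(\cG)=3+\frac32(L-V)+\frac12(\Delta_1+\Delta_2+\Delta_3)-F,
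\qquad \Delta_\ell:=\sum_{b\in\cG}\delta_\ell^{(b)} .
\end{equation}

Consider functions from the lines of $\cG$ to the field $\Ftwo=\{0,1\}$. We also regard them as functions on the nodes, by giving both ends of a line the value of that line.

\begin{definition}
The \emph{cycle space} $W$ consists of the functions whose sum over the nodes of each bubble is zero. The space $W_\ell$ consists of the functions which take equal values at the two ends of each edge of color $\ell$.
\end{definition}

The edges of color $\ell$ pair up the nodes of each bubble, so $W_\ell\subset W$. Moreover,
\begin{equation}\label{eq:dims}
\dim W_\ell=F_\ell,\qquad \dim W=L-V+1 .
\end{equation}
Indeed, an element of $W_\ell$ is a choice of one value for each face of color $\ell$. The $V$ equations defining $W$ satisfy exactly one linear relation, because the equations of a set of bubbles add up to zero only when no line leaves this set.

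\begin{lemma}\label{lem:count}
Let $\{i,j,\ell\}=\{1,2,3\}$. The integer
\[
d_\ell:=L-V+2+\Delta_\ell-F_i-F_j
\]
is non-negative. If it vanishes, then $W=W_i+W_j$.
\end{lemma}

\begin{proof}
An element of $W_i\cap W_j$ is constant on each cycle of colors $i,j$ in each bubble. Imposing $\Delta_\ell$ more linear equations makes it constant on each bubble, and hence on $\cG$. Thus $\dim(W_i\cap W_j)\le1+\Delta_\ell$, and
\[
F_i+F_j=\dim(W_i+W_j)+\dim(W_i\cap W_j)\le\dim W+1+\Delta_\ell .
\]
By \eqref{eq:dims}, this says that $d_\ell\geq0$. Equality forces $\dim(W_i+W_j)=\dim W$.
\end{proof}

\begin{proposition}\label{prop:expansion}
Every vacuum graph satisfies $2\omega=d_1+d_2+d_3$. In particular $\omega\in\{0,\frac12,1,\dots\}$, and the models \eqref{eq:model} have a large $N$ expansion.
\end{proposition}

\begin{proof}
Add the three definitions of $d_\ell$ and compare with \eqref{eq:degree}.
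\end{proof}

\noindent\emph{Remark.} To compare with \cite{CT}, let the jacket obtained by deleting color $\ell$ have $c_\ell$ components and total demigenus $k_\ell$. Then $c_\ell=\dim(W_i\cap W_j)\le 1+\Delta_\ell$, and Euler's formula gives $d_\ell=k_\ell+2(1+\Delta_\ell-c_\ell)$. We recover the criterion of \cite{CT} for general interactions: $\omega=0$ if and only if $k_\ell=0$ and $c_\ell=1+\Delta_\ell$ for all $\ell$. This will not be used below.

\section{Quartic model: leading and next-to-leading orders}\label{sec:quartic}

There are four bubbles with four nodes. The \emph{tetrahedron} is the complete graph, with opposite edges of the same color; it has $\rho=0$. The \emph{pillow of color $\ell$} consists of two double edges joined by two edges of color $\ell$; it has $\rho=\frac12$. The quartic model is
\begin{equation}\label{eq:quartic}
S_N=\frac12\sum_{i_1,i_2,i_3}T_{i_1i_2i_3}^2+\frac{\lambda_1}{4}I_{\rm tetrahedron}+\frac{\lambda_2}{12\sqrt N}\sum_{\ell=1}^3I_{{\rm pillow},\ell}\,.
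\end{equation}
For a graph with $n_1$ tetrahedra and $n_2$ pillows we have $L=2V$, and \eqref{eq:degree} becomes
\begin{equation}\label{eq:degree4}
\omega=3+\tfrac32n_1+2n_2-F .
\end{equation}

\subsection{Insertions and melonic graphs}

A \emph{$2$-point graph} $\Gamma$ is obtained from a vacuum graph $\bar\Gamma$ by cutting a line into an incoming and an outgoing leg. It is connected, since bubbles have an even number of nodes. We set $\omega(\Gamma)=\omega(\bar\Gamma)$. The bare line counts as a $2$-point graph. Its closure is a \emph{ring}, with no bubble, three faces and degree $0$.

Inserting $\Gamma$ on a line of $\cG$ merges one face of $\bar\Gamma$ with one face of $\cG$ in each color. By \eqref{eq:degree4}, the result has degree $\omega(\cG)+\omega(\Gamma)$: the degree is \emph{additive}.

We call the following vacuum graphs \emph{elementary}.
\begin{itemize}
\item The graph $M$ consists of two copies of the tetrahedron, with a line from each node to its copy. It has $F=6$ and $\omega=0$.
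\item The graph $P_\ell$ is the pillow of color $\ell$, with a line parallel to each double edge. It has $F=5$ and $\omega=0$.
\item The \emph{infinity graph} $\infty_\ell$ is the tetrahedron, with a line parallel to each edge of color $\ell$. It has $F=4$ and $\omega=\frac12$.
\end{itemize}

\begin{definition}
A \emph{melonic insertion} is the insertion of $M$ (type I) or of some $P_\ell$ (type II), cut open along one line. A $2$-point graph is \emph{melonic} if it arises from the bare line by successive melonic insertions, on lines or legs. A vacuum graph is melonic if it arises in this way from $M$ or some $P_\ell$.
\end{definition}

\begin{definition}
An elementary graph $B$ is a \emph{base} of $\cG$ if $\cG$ is obtained by inserting a $2$-point graph, possibly bare, on each line of $B$. We regard the bubbles of $B$ as bubbles of $\cG$.
\end{definition}

If $\Gamma$ is one of these insertions, then $\cG$ is itself obtained from $\bar\Gamma$ by an insertion on one line. Consequently,
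\begin{equation}\label{eq:transfer}
\text{every base of $\bar\Gamma$ is also a base of $\cG$.}
\end{equation}

\subsection{Graphs of degree at most $1/2$}

\begin{lemma}\label{lem:base}
A vacuum graph $\cG$ with $V\geq1$ and $\omega(\cG)\le\frac12$ has a base.
\end{lemma}

\begin{proof}
Suppose first that $\cG$ contains a pillow, of color $\ell$. Delete it and, for each of its double edges, join the two half-lines which were attached to that double edge. This reconnects two strands of color $\ell$, which loses at most one face, and it preserves the faces of the other colors. If the result were connected, its degree would be at most $\omega(\cG)-2+1<0$, which is impossible. It therefore has two components (possibly rings), one for each double edge. This means that $P_\ell$ is a base.

Suppose now that all the bubbles are tetrahedra, so that $\Delta_\ell=0$. Since $d_1+d_2+d_3\le1$, we may permute the colors so that $d_1=0$. Lemma \ref{lem:count} and \eqref{eq:degree4} then give
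\[
W=W_2+W_3,\qquad F_2+F_3=V+2,\qquad F_1=\frac V2+1-\omega>\frac V2 .
\]
The faces of color $1$ partition the $2V$ lines, so one of them, $f$, has at most three lines. Call a tetrahedron \emph{split} if exactly one of its two edges of color $1$ lies on $f$. There are at most three split tetrahedra.

The indicator function $\one_f$ belongs to $W_1\subset W$, so we can write
\[
\one_f=x+y,\qquad x\in W_2,\quad y\in W_3 .
\]
Label each line and each node by the pair $(x,y)\in\Ftwo^2$. Along an edge of color $2$, $x$ is constant and $y$ changes when $\one_f$ does. Along an edge of color $3$, $y$ is constant and $x$ changes when $\one_f$ does. In a tetrahedron, the edges of colors $2$ and $3$ are the four edges which join one edge of color $1$ to the other. Hence:
\begin{itemize}
\item if a tetrahedron is not split, its four nodes have the same label;
\item if it is split, the label changes by $(0,1)$ along color $2$, by $(1,0)$ along color $3$, and so by $(1,1)$ along color $1$. Each of the four labels occurs once.
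\end{itemize}
The nodes labelled $(0,0)$ are paired by lines. The number of split tetrahedra is therefore even, so it is $0$ or $2$.

If it is $0$, then $\one_f$ is constant on each bubble, hence on $\cG$. So $f$ contains all $2V$ lines, $V=1$, and $\cG$ is an infinity graph.

If it is $2$, delete the two split tetrahedra $u$ and $v$, keeping their lines as legs. Each remaining connected piece (possibly a bare line) carries a single label and has a positive, even number of legs. But each label occurs on only two legs, one at $u$ and one at $v$. So there are four pieces, and each is a $2$-point graph which joins a node of $u$ to the node of $v$ with the same label. This matching of nodes respects the colors, since in both $u$ and $v$ the color of an edge is determined by the change of label along it. Thus $M$ is a base.
\end{proof}

\begin{lemma}\label{lem:every}
If $\omega(\cG)\le\frac12$, every bubble $v$ of $\cG$ belongs to exactly one base.
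\end{lemma}

\begin{proof}
We prove existence by induction on $V$. Take a base of $\cG$. If it does not contain $v$, then $v$ lies in one of its insertions $\Gamma$. The graph $\bar\Gamma$ has fewer bubbles, and has degree at most $\frac12$ by additivity and Proposition \ref{prop:expansion}. It thus has a base containing $v$, and \eqref{eq:transfer} applies.

For uniqueness, note that an insertion is detached by cutting two lines, whereas the two tetrahedra of a base $M$ are joined by four paths with no line in common. The bubbles of a base containing $v$ are thus those which cannot be separated from $v$ by cutting two lines. The insertions are the pieces which remain when these bubbles are deleted.
\end{proof}

\subsection{Leading order}

Let $\Gamma$ be a $2$-point graph of degree at most $\frac12$, other than the bare line. Applying Lemma \ref{lem:every} to the bubble at its incoming leg, we obtain the following decomposition.
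\begin{itemize}
\item[$(\ast)$] $\Gamma$ arises in a unique way from an elementary graph, cut open along one line, by inserting a $2$-point graph on each internal line and on the outgoing leg.
\end{itemize}

\begin{proposition}\label{prop:LO}
A $2$-point graph, or a vacuum graph with $V\ge1$, has degree $0$ if and only if it is melonic.
\end{proposition}

\begin{proof}
Melonic graphs have degree $0$ by additivity. Conversely, if $\omega(\Gamma)=0$, the elementary graph in $(\ast)$ is $M$ or some $P_\ell$, and all the insertions have degree $0$. They are melonic by induction on the number of bubbles, and so is $\Gamma$. Likewise, a vacuum graph of degree $0$ has a base $M$ or $P_\ell$, whose insertions have degree $0$ and are therefore melonic.
\end{proof}

\subsection{Next-to-leading order}

\begin{proposition}\label{prop:NLO}
A vacuum graph has degree $\frac12$ if and only if it is an infinity graph with a melonic $2$-point graph inserted on each line.
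\end{proposition}

\begin{proof}
These graphs have degree $\frac12$ by additivity. Conversely, let $\omega(\cG)=\frac12$. We show by induction on $V$ that some base of $\cG$ is an infinity graph. Take any base. If it has degree $0$, one of its insertions $\Gamma$ has degree $\frac12$. Then $\bar\Gamma$ has an infinity graph as a base, and so does $\cG$ by \eqref{eq:transfer}. The two insertions on this infinity graph have degree $0$, so they are melonic by Proposition \ref{prop:LO}.
\end{proof}

In the terminology of \cite{CT}, the only NLO core graphs are thus the three infinity graphs.

\section{Quartic model: critical behaviour}\label{sec:critical}

Define the $2$-point function $C_N$ by $\langle T_{i_1i_2i_3}T_{j_1j_2j_3}\rangle=N^{-3/2}C_N\,\delta_{i_1j_1}\delta_{i_2j_2}\delta_{i_3j_3}$, and the free energy by $\cF_N=N^{-3}\ln Z_N$. Order by order in the couplings,
\[
C_N=G_{LO}+N^{-1/2}G_{NLO}+O(N^{-1}),\qquad
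\cF_N=\cF_{LO}+N^{-1/2}\cF_{NLO}+O(N^{-1}).
\]
As in \cite{CT}, we put $\lambda_1=\sqrt g$ and $\lambda_2=-g\mu$, and we study the dependence on $g$ at fixed $\mu\ge0$.

\subsection{Diagrammatic equations}

Each quartic bubble has four color-preserving automorphisms, which compensate a factor $1/4$ in \eqref{eq:quartic}. Wick's theorem therefore gives
\[
\cF_N=\sum_{\cG}\frac{w(\cG)}{|\mathrm{Aut}\,\cG|},\qquad C_N=\sum_\Gamma w(\Gamma),\qquad
w:=(-\lambda_1)^{n_1}(-\lambda_2/3)^{n_2}N^{-\omega},
\]
where the sums run over isomorphism classes, and the first one excludes the ring. A $2$-point graph other than the bare line is the same as a vacuum graph with a marked node, namely the node at its incoming leg. It has no non-trivial automorphism.

The automorphisms of an elementary graph are transitive on its nodes, so there is only one way to cut it open. The weight $w$ is multiplicative under insertions. Hence $(\ast)$ translates into\footnote{The factor $3$ counts the three infinity graphs. It is absent from the tadpole term in the arXiv version of \cite{CT}, which affects $G_{NLO}$ only by an overall constant.}
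\begin{equation}\label{eq:SD}
C_N=1+\lambda_1^2\,C_N^4-\lambda_2\,C_N^2-3\lambda_1N^{-1/2}\,C_N^2+O(N^{-1}),
\end{equation}
where the three non-constant terms come from $M$, the $P_\ell$ and the $\infty_\ell$.

\begin{proposition}\label{prop:series}
With $G=G_{LO}$, and with derivatives taken at fixed $\mu$,
\begin{align}
G&=1+g\,(G^4+\mu G^2), & G_{NLO}&=-\frac{3\sqrt g}{G^2+\mu}\,\partial_gG,\label{eq:G}\\
\partial_g\cF_{LO}&=\tfrac18G^4+\tfrac14\mu G^2, & \cF_{NLO}&=-\tfrac34\sqrt g\;G^2.\label{eq:F}
\end{align}
\end{proposition}

\begin{proof}
The order $N^0$ of \eqref{eq:SD} is the equation for $G$. Set $D=1-4gG^3-2g\mu G$. The order $N^{-1/2}$ reads $D\,G_{NLO}=-3\sqrt g\,G^2$, while differentiating the equation for $G$ gives $D\,\partial_gG=G^2(G^2+\mu)$. This proves \eqref{eq:G}.

The operators $4\lambda_1\partial_{\lambda_1}$ and $4\lambda_2\partial_{\lambda_2}$ mark a node in a tetrahedron and in a pillow, respectively. By $(\ast)$, they send $\cF_{LO}$ to $gG^4$ and to $g\mu G^2$. Since $g\partial_g=\frac12\lambda_1\partial_{\lambda_1}+\lambda_2\partial_{\lambda_2}$, the first formula in \eqref{eq:F} follows.

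In a graph of degree $\frac12$, exactly one bubble has an infinity graph as its base. Indeed, by Proposition \ref{prop:NLO} there is one such bubble, and the others lie in insertions of degree $0$, so that their bases have degree $0$. Marking one of the four nodes of this bubble gives $4\cF_{NLO}=-3\lambda_1G^2$.
\end{proof}

\subsection{Singularity analysis}

We use the singular inversion theorem \cite[Theorem VI.6]{FS}, in the following special case. Let $\phi$ be a polynomial of degree at least two with positive coefficients, and let $\tau>0$ satisfy $\phi(\tau)=\tau\phi'(\tau)$. Then the power series solution of $u=g\,\phi(u)$ has radius of convergence $g_c=\tau/\phi(\tau)$. Near $g_c$ it is a convergent series in $(1-g/g_c)^{1/2}$, which begins
\[
u=\tau-K\,(1-g/g_c)^{1/2}+\cdots,\qquad K=\sqrt{2\phi(\tau)/\phi''(\tau)},
\]
and its $n$th Taylor coefficient is asymptotic to $Kg_c^{-n}/(2\sqrt\pi\,n^{3/2})$.

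\begin{proposition}\label{prop:singular}
Let $\mu\ge0$, and let $G_c$ be the unique root larger than $1$ of $3X^3-4X^2+\mu X-2\mu$. The series $G_{LO}$ has radius of convergence $g_c=(G_c-1)/(G_c^4+\mu G_c^2)$. Near $g_c$ it is a convergent series in $t^{1/2}$, where $t=1-g/g_c$, and
\[
G_{LO}=G_c-K\,t^{1/2}+O(t),\qquad K=\sqrt{\frac{G_c^4+\mu G_c^2}{6G_c^2+\mu}}>0 .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:G}, the series $u=G_{LO}-1$ solves $u=g\,\phi(u)$ with $\phi(u)=(1+u)^4+\mu(1+u)^2$. On $[0,\infty)$, the function $\phi(\tau)-\tau\phi'(\tau)$ decreases strictly from $1+\mu$ to $-\infty$, so it has exactly one zero. In the variable $X=1+\tau$ it equals $-X(3X^3-4X^2+\mu X-2\mu)$. The theorem just quoted gives the result.
\end{proof}

\subsection{Critical exponents}

The susceptibility exponent $\gamma$ at a given order is defined by requiring that the first non-analytic term of the free energy at $g_c$ be proportional to $t^{2-\gamma}$.

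\begin{proposition}
For every $\mu\geq0$, the series $\cF_{LO}$ and $\cF_{NLO}/\sqrt g$ have radius of convergence $g_c$, and
\[
\gamma_{LO}=\frac12,\qquad\gamma_{NLO}=\frac32 .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:F}, both series converge for $|g|<g_c$. Substituting Proposition \ref{prop:singular} in \eqref{eq:F}, and integrating the first formula, we find that the first non-analytic terms of $\cF_{LO}$ and $\cF_{NLO}$ are
\[
\tfrac13\,g_cKG_c(G_c^2+\mu)\;t^{3/2}
\qquad\text{and}\qquad
\tfrac32\sqrt{g_c}\,KG_c\;t^{1/2}.
\]
Neither coefficient vanishes.
\end{proof}

\section{Conclusion}

The large $N$ expansion of $O(N)^{\otimes3}$ invariant models follows from one inequality between dimensions, and the first two orders of the quartic model follow from its case of equality. Since every bubble of a graph of degree at most $1/2$ lies in a unique base, the same argument also enumerates these graphs and leads to the critical exponents.

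\medskip

Part of the argument survives at the next order. A tetrahedral graph of degree $1$ still has $d_\ell=0$ for some color $\ell$, and the proof of Lemma \ref{lem:base} shows that either it has a base, or all its faces of color $\ell$ have exactly four lines. It would be interesting to know whether labellings of this kind also shorten the classification of higher orders given in \cite{BNT}.

\end{document}
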